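\documentclass[preprint,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Uniqueness of collinear solutions for the relativistic $N$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Building on the three-body analysis of Yamada and Asada [Phys. Rev. D {\bf 83}, 024040 (2011)], we study rigidly rotating collinear solutions for any number $N$ of bodies at the first post-Newtonian order. For given masses, ordering and angular velocity, we prove that the Einstein-Infeld-Hoffmann Lagrangian admits at most one such solution in an explicit domain. The inequality defining this domain involves neither $N$ nor the mass ratios. It holds whenever the potential at each body is at most $0.15$ and no body moves faster than light. For a total mass $M$ and an end-to-end length $a$, the domain contains exactly $N!/2$ solutions, provided that $M/a$ is below a bound depending only on $N$. This is a relativistic counterpart of Moulton's theorem. We also show that the angular velocity $\omega$ and its Newtonian value $\omega_0$ for the same masses and length obey $\omega^2/\omega_0^2=1-KM/a+O(M^2/a^2)$ with $K\ge 11/4$. The constant $11/4$ is the best possible for every $N$. The results extend to theories with the parameters $\beta$ and $\gamma$.
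\end{abstract}

\maketitle

\section{Introduction}

Euler found that three gravitating bodies can rotate rigidly while staying on a line \cite{Euler}. Moulton extended this to $N$ bodies: each ordering of the masses gives exactly one configuration up to scale, so that there are $N!/2$ in all \cite{Moulton}. His theorem has a variational proof, which rests on convexity \cite{Smale,Hampton}. It has also been carried over to quasihomogeneous pair potentials, which include those of Manev and Schwarzschild \cite{DPS}.

General relativity is not described by a pair potential. At the first post-Newtonian (1PN) order the forces depend on the velocities and couple three masses at a time. Yamada and Asada obtained the 1PN collinear solution for three bodies from a seventh-order equation for the distance ratio \cite{YA1}. They then argued that the solution is unique, by showing with order-of-magnitude estimates that two of the three positive roots involve fast motion \cite{YA2}. They also found that the relativistic correction to the angular velocity is negative. Zhou, Cao and Xie treated existence and uniqueness in a scalar-tensor theory \cite{ZCX,CZX}. Nakamura and Asada derived the seventh-order equation in the parametrized post-Newtonian (PPN) formalism \cite{NA}.

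These works concern three bodies. Their method relies on having a single unknown distance ratio, whereas $N$ bodies have $N-2$. To our knowledge, no 1PN version of Moulton's theorem has been given, and no explicit domain of uniqueness is known even for $N=3$.

The purpose of this paper is to supply both, together with a sharp bound on the angular velocity. For fixed masses, the implicit function theorem continues each Newtonian solution to a relativistic one. It does not exclude other solutions, however. Nor does it directly give a range of validity common to all mass ratios, because light bodies can lie arbitrarily close together. We deal with the first point by convexity and with the second by a bound on tidal fields.

The paper is arranged as follows. Section II derives the equations for the positions. Section III proves existence, uniformly in the masses. Section IV proves uniqueness, first for a given angular velocity and then for a given length, and states the bound on the angular velocity. Section V concludes. The bound is derived in the Appendix.

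We set $G=c=1$. A constant is called {\it uniform} if it depends only on $N$ and the PPN parameters $\beta,\gamma$. The letter $C$ denotes uniform positive constants that may change from line to line, and the constants implied by $O(\cdot)$ are uniform.

\section{Equation for the positions of $N$ masses}

We begin with Newtonian gravity. Let $N\ge2$ positive masses $M_I$ lie on a line that meets the rotation axis at a right angle and turns with angular velocity $\omega>0$. Their signed distances from the axis are $x_1<\dots<x_N$, and $a=x_N-x_1$. With $M=\sum_I M_I$, we introduce
\begin{equation}
\nu_I=\frac{M_I}{M},\qquad \epsilon=(M\omega)^{2/3},\qquad x_I=\frac{M}{\epsilon}\,y_I .
\end{equation}
We write $r_{IJ}=|y_I-y_J|$, $s_{IJ}={\rm sgn}(I-J)$ and $\ell=y_N-y_1$, so that $a=M\ell/\epsilon$. For any vector $\xi=(\xi_I)$, let $\Delta_k\xi=\xi_{k+1}-\xi_k$ and $\bar\xi=\sum_I\nu_I\xi_I$. The gaps are $r_k=\Delta_k y$. Define
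\begin{equation}
u_I=\sum_{J\ne I}\frac{\nu_J}{r_{IJ}},\qquad
g_I=\sum_{J\ne I}\frac{\nu_Js_{IJ}}{r_{IJ}^2},\qquad n_I=y_I-g_I .
\end{equation}
The largest potential felt by a body and the largest speed are
\begin{equation}
U=\epsilon\max_I u_I,\qquad v=\sqrt{\epsilon}\,\max_I|y_I| .
\end{equation}

The Newtonian equation is $n(y)=0$. By Moulton's theorem it has exactly one solution $y^0$ with the given ordering. Since $\bar g=0$ for every configuration, $\bar y^0=0$. We shall also use the identity
\begin{equation}
\Delta_k g=\frac{\nu_k+\nu_{k+1}}{r_k^2}
-\sum_{J\ne k,k+1}\nu_J\left[\frac1{d_J^2}-\frac1{(d_J+r_k)^2}\right],
\label{gap}
\end{equation}
where $d_J$ is the distance from body $J$ to the nearer of the bodies $k$ and $k+1$. At $y^0$ it gives $r_k\le r_k^{-2}$. There we also have $\ell=g_N-g_1\ge\ell^{-2}$. Hence
\begin{equation}
1\le\ell^0\le N-1 .
\label{length}
\end{equation}

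Next, we include the 1PN terms. Put $\kappa=2\beta-1$ and $\sigma=\gamma+1/2$, so that general relativity has $\kappa=1$ and $\sigma=3/2$. The Einstein-Infeld-Hoffmann (EIH) Lagrangian, in its PPN form, is \cite{LL,Will}
\begin{eqnarray}
L&=&\sum_I M_I\left(\frac{v_I^2}{2}+\frac{v_I^4}{8}\right)
-\frac{\kappa}{2}\sum_I M_I\Big(\sum_{J\ne I}\frac{M_J}{R_{IJ}}\Big)^2\nonumber\\
&&+\sum_{I<J}\frac{M_IM_J}{R_{IJ}}\Big[1+\sigma(v_I^2+v_J^2)
-\Big(2\sigma+\frac12\Big){\bf v}_I\cdot{\bf v}_J
-\frac{({\bf R}_{IJ}\cdot{\bf v}_I)({\bf R}_{IJ}\cdot{\bf v}_J)}{2R_{IJ}^2}\Big],
\end{eqnarray}
where ${\bf R}_{IJ}={\bf X}_I-{\bf X}_J$ is the separation of two bodies.

Solutions at rest in the corotating frame are the critical points of $L$ with ${\bf v}_I=\mbox{\boldmath$\omega$}\times{\bf X}_I$. This function of the positions is invariant under reflection of either direction transverse to the line, so its transverse derivatives vanish on the line. There it equals $M\epsilon\,w(y)$, where
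\begin{equation}
w=\sum_I\nu_I\left(\frac{y_I^2}{2}+\frac{\epsilon y_I^4}{8}-\frac{\epsilon\kappa u_I^2}{2}\right)
+\sum_{I<J}\nu_I\nu_J\left(\frac{1-\epsilon y_Iy_J/2}{r_{IJ}}+\epsilon\sigma r_{IJ}\right).
\label{w}
\end{equation}
Differentiation gives $\partial w/\partial y_I=\nu_I(n_I+\epsilon f_I)$ with
\begin{equation}
f_I=\frac{y_I^3}{2}+\sum_{J\ne I}\nu_Js_{IJ}
\left[\frac{\kappa(u_I+u_J)+y_J^2/2}{r_{IJ}^2}+\sigma\right].
\label{f}
\end{equation}
We call $n+\epsilon f=0$ the {\it Lagrangian form} of the equation.

References \cite{YA1,YA2,NA} start instead from the equation of motion in which accelerations inside the 1PN terms have been replaced by their Newtonian values. For our configurations that equation reads $n+\epsilon\tilde f=0$, with
\begin{eqnarray}
\tilde f_I&=&\sum_{J\ne I}\frac{\nu_Js_{IJ}}{r_{IJ}^2}
\Big[2(\beta+\gamma)u_I+\kappa u_J-\gamma y_I^2+(\gamma+1)(2y_Iy_J-y_J^2)\Big]\nonumber\\
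&&-2(\gamma+1)\sum_{J\ne I}\frac{\nu_Jg_J}{r_{IJ}} .
\label{ftilde}
\end{eqnarray}
We call it the {\it acceleration form}. Substituting $g_J=y_J-n_J$ and $1/r_{IJ}=s_{IJ}(y_I-y_J)/r_{IJ}^2$ in the last sum, we find
\begin{equation}
\tilde f_I-f_I=-\Big(2\sigma u_I+\frac{y_I^2}{2}\Big)n_I+2(\gamma+1)\sum_{J\ne I}\frac{\nu_Jn_J}{r_{IJ}} .
\label{equiv}
\end{equation}
Thus $f(y^0)=\tilde f(y^0)$, and the two forms agree to 1PN accuracy. We treat each as an exact equation. Below, $F$ stands for either $f$ or $\tilde f$.

\section{Existence of collinear solutions}

We measure a displacement $\xi$ by the relative change it makes in the gaps:
\begin{equation}
[\xi]_y=\max_k\frac{|\Delta_k\xi|}{r_k},\qquad
\|\xi\|=\max\{[\xi]_{y^0},|\bar\xi|\}.
\end{equation}
Note that $|\xi_I-\xi_J|\le[\xi]_y\,r_{IJ}$, and that $|\xi_I|\le N\|\xi\|$ by Eq.~(\ref{length}). This section proves the following statement.

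\begin{theorem}\label{existence}
There are uniform constants $\eta,\epsilon_1>0$ such that, for $|\epsilon|\le\epsilon_1$, the equation $n+\epsilon F=0$ has exactly one solution $y(\epsilon)$ with $\|y-y^0\|\le\eta$. It is holomorphic in $\epsilon$ and real for real $\epsilon$, and $\|y(\epsilon)-y^0\|\le C|\epsilon|$.
\end{theorem}

First, we bound the tidal fields. For any ordered configuration, put
\begin{equation}
\Lambda=1+\max_{I\ne J}\frac{\nu_J}{r_{IJ}^3},\qquad Y=\max_I|y_I|,\qquad q=\max\{Y^2,\max_I u_I\}.
\end{equation}
We claim that
\begin{equation}
\Lambda\le C\,(1+[n(y)]_y).
\label{tidal}
\end{equation}
Related bounds on clustering in Newtonian central configurations are given in \cite{Buck}.

To prove Eq.~(\ref{tidal}), write $h=[n(y)]_y$. Let $\Lambda_r$ be the largest $\nu_J/r_{IJ}^3$ among pairs with $r_{IJ}>r$, or zero if there are none. Fix a pair $I,J$ and set $r=r_{IJ}$. Take the largest block of consecutive bodies that contains this pair and has no gap longer than $r$. Let $i<j$ be its end bodies and $\lambda\le Nr$ its length. By the definition of $h$,
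\[
g_j-g_i\le(1+h)\lambda .
\]
The bodies in the block contribute at least $\nu_J/\lambda^2$ to $g_j-g_i$. A body of mass ratio $\nu$ outside the block is at a distance $d>r$ from it, and contributes at least $-2\nu\lambda/d^3\ge-2\lambda\Lambda_r$. Therefore
\begin{equation}
\frac{\nu_J}{r_{IJ}^3}\le N^3(1+h+2N\Lambda_r).
\end{equation}
There are at most $N(N-1)/2$ distinct distances. Induction from the largest downward proves Eq.~(\ref{tidal}). In particular, $\Lambda\le C$ at $y^0$. Since $u_I\le N\Lambda\ell^2$ and $Y\le\ell$ there, we also have $q\le C$ at $y^0$.

Next, we invert the derivative $H$ of $n$ at $y^0$. It is given by
\begin{equation}
(H\xi)_I=\xi_I+2\sum_{J\ne I}\nu_J\frac{\xi_I-\xi_J}{r_{IJ}^3},
\label{H}
\end{equation}
and satisfies $Hy^0=3y^0$ and $\overline{H\xi}=\bar\xi$. For real $\xi$ we have
\begin{equation}
\min_k\frac{\Delta_k\xi}{r_k}\ge\frac13\min_k\frac{\Delta_k(H\xi)}{r_k}.
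\label{cone}
\end{equation}
This is a version of Conley's argument with the cone of ordered vectors \cite{Pacella}. Let the left side equal $e$ and be attained at $k$. Then $\psi=\xi-ey^0$ is nondecreasing and $\psi_k=\psi_{k+1}$. Hence
\begin{equation}
\Delta_k(H\psi)=2\sum_{J\ne k,k+1}\nu_J(\psi_k-\psi_J)
\left(\frac1{r_{k+1,J}^3}-\frac1{r_{kJ}^3}\right)\le0,
\end{equation}
because the two factors in each term have opposite signs. So $\Delta_k(H\xi)\le3er_k$, which proves Eq.~(\ref{cone}). Applying it to the real part of every unimodular multiple of a complex $\xi$, we obtain $[\xi]_{y^0}\le[H\xi]_{y^0}/3$. Thus $H$ is invertible and
\begin{equation}
\|H^{-1}\|\le1 .
\label{inverse}
\end{equation}

Third, we show that every ordered configuration satisfies
\begin{equation}
[F]_y\le Cq\Lambda,\qquad |F_I|\le Cq\Lambda Y .
\label{PNbound}
\end{equation}
From $\nu_J/r_{IJ}\le q$ and $\nu_J/r_{IJ}^3\le\Lambda$ we get $\nu_J/r_{IJ}^2\le\min\{\sqrt{q\Lambda},2\Lambda Y\}$. For numbers $b_J$ with $|b_J|\le b$, consider
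\begin{equation}
P_I=\sum_{J\ne I}\frac{\nu_Jb_Js_{IJ}}{r_{IJ}^2},\qquad V_I=\sum_{J\ne I}\frac{\nu_Jb_J}{r_{IJ}} .
\end{equation}
A body $J\ne k,k+1$ contributes at most $2b\nu_Jr_k/d_J^3$ to $|\Delta_kP|$ and $b\nu_Jr_k/d_J^2$ to $|\Delta_kV|$. The bodies $J=k,k+1$ contribute at most $b\nu_J/r_k^2$ and $b\nu_J/r_k$, respectively. It follows that
\begin{equation}
|P_I|\le Cb\min\{\sqrt{q\Lambda},\Lambda Y\},\quad [P]_y\le Cb\Lambda,\quad
|V_I|\le bq,\quad [V]_y\le Cb\sqrt{q\Lambda}.
\label{PV}
\end{equation}
Taking $b_J=1$ gives bounds on $g$ and $u$. The terms of Eqs.~(\ref{f}) and (\ref{ftilde}) are of three kinds.
\begin{enumerate}
\item Products $\alpha_IP_I$, with $\alpha_I=1,\ y_I,\ y_I^2,\ u_I$ and $b=q,\ \sqrt q,\ 1,\ 1$, respectively. For these we use Eq.~(\ref{PV}), the inequality $\Lambda\ge1$, and $[\alpha P]_y\le[P]_y\max|\alpha_I|+[\alpha]_y\max|P_I|$.
\item The sum $V_I$ with $b_J=g_J$. Here $b\le C\min\{\sqrt{q\Lambda},\Lambda Y\}$.
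\item The terms $y_I^3$ and $\sum_J\nu_Js_{IJ}$. Their differences $\Delta_k$ are at most $3qr_k$ and $\nu_k+\nu_{k+1}\le2qr_k$. Their sizes are at most $qY$ and $2qY$.
\end{enumerate}
Each kind obeys Eq.~(\ref{PNbound}).

These estimates persist at complex points $y=y^0+\zeta$ with $\|\zeta\|\le1/2$, if we define $r_{IJ}=s_{IJ}(y_I-y_J)$. Indeed, each $|r_{IJ}|$ then lies between $1/2$ and $3/2$ times its value at $y^0$. The differences are estimated from $d^{-2}-d'^{-2}=r_k(d+d')/(dd')^2$ and $d^{-1}-d'^{-1}=r_k/(dd')$, where $d'=d+r_k$. Hence $n$ and $F$ are holomorphic on this ball, with $\|n\|,\|F\|\le C$.

Finally, we write the equation as a fixed-point problem,
\begin{equation}
\zeta=T(\zeta)\equiv-H^{-1}\left[n(y^0+\zeta)-H\zeta+\epsilon F(y^0+\zeta)\right].
\end{equation}
Cauchy's estimates and Eq.~(\ref{inverse}) give $\|T(0)\|\le C|\epsilon|$, and $\|DT(\zeta)\|\le C(\|\zeta\|+|\epsilon|)$ for $\|\zeta\|\le1/4$. We can thus choose uniform $\eta\le1/4$ and $\epsilon_1$ such that $T$ maps the ball $\|\zeta\|\le\eta$ into itself with Lipschitz constant $1/2$. The iterates of $0$ are holomorphic in $\epsilon$, are real for real $\epsilon$, and converge uniformly to the unique fixed point. Its norm is at most $2\|T(0)\|$. This proves Theorem~\ref{existence}.

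Along this branch $q\le C$, so that $U,v^2\le C\epsilon$. By Cauchy's estimates, the first two derivatives of the length $\ell(\epsilon)$ are uniformly bounded for $|\epsilon|\le\epsilon_1/2$.

\section{Uniqueness of the post-Newtonian collinear solution}

We now exclude other solutions. Let $\kappa_+=\max\{\kappa,0\}$. For given masses, ordering and $\omega$, let $D$ be the set of configurations with
\begin{equation}
U<2,\qquad 3\kappa_+U+\frac{v^2}{2-U}<1 .
\label{domain}
\end{equation}
In general relativity, $D$ contains all configurations with $U\le0.15$ and $v\le1$, and all those with $U\le1/4$ and $v\le0.66$.

\begin{theorem}\label{convex}
For any $N$, $\beta$, $\gamma$, masses, ordering and angular velocity, the Lagrangian form has at most one solution in $D$.
\end{theorem}

First, $D$ is convex. For a fixed ordering each $r_{IJ}$ is linear in $y$, so $U$ and $v$ are convex functions of $y$. The function $3\kappa_+U+v^2/(2-U)$ is convex in $(U,v)$ and nondecreasing in each argument for $0\le U<2$ and $v\ge0$. Its composition with $U(y)$ and $v(y)$ is therefore convex.

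It remains to show that $w$ is strictly convex on $D$. Let a prime denote differentiation along a real vector $\xi$, and put
\begin{equation}
e_{IJ}=\frac{\xi_I-\xi_J}{y_I-y_J},\qquad
Q_I=\sum_{J\ne I}\frac{\nu_Je_{IJ}^2}{r_{IJ}},\qquad Q=\sum_I\nu_IQ_I .
\end{equation}
The Newtonian part of $w''$ is $\sum_I\nu_I\xi_I^2+Q$. The quartic term in Eq.~(\ref{w}) is convex, and the term with $\sigma$ is linear.

For the term that contains the three-body coupling, we have $u_I''=2Q_I$. The Cauchy-Schwarz inequality gives $(u_I')^2\le u_IQ_I$. Hence
\begin{equation}
\Big(-\frac{\epsilon\kappa}{2}\sum_I\nu_Iu_I^2\Big)''
=-\epsilon\kappa\sum_I\nu_I\left[(u_I')^2+2u_IQ_I\right]\ge-3\kappa_+UQ .
\end{equation}

For the remaining term, let $m=(y_I+y_J)/2$. Then $y_Iy_J/r_{IJ}=m^2/r_{IJ}-r_{IJ}/4$, so for any $t>0$
\begin{equation}
\left(\frac{y_Iy_J}{2r_{IJ}}\right)''=\frac{(m'-me_{IJ})^2}{r_{IJ}}
\le\frac{(1+t)(\xi_I^2+\xi_J^2)}{2r_{IJ}}+\Big(1+\frac1t\Big)\frac{m^2e_{IJ}^2}{r_{IJ}} .
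\end{equation}
We multiply by $\epsilon\nu_I\nu_J$, sum over $I<J$, and use $\epsilon m^2\le v^2$. Collecting all the terms, we obtain
\begin{equation}
w''\ge\left[1-\frac{(1+t)U}{2}\right]\sum_I\nu_I\xi_I^2
+\left[1-3\kappa_+U-\Big(1+\frac1t\Big)\frac{v^2}{2}\right]Q .
\label{hessian}
\end{equation}
At $t=2/U-1$ the first bracket vanishes, and the second is positive by Eq.~(\ref{domain}). A slightly smaller $t$ makes both positive. A strictly convex function on a convex set has at most one critical point, which proves Theorem~\ref{convex}.

A condition on the potential cannot be avoided. For two equal masses in general relativity, with $y_2=-y_1=y$, the Lagrangian form becomes
\begin{equation}
1-2U=8y^3+\frac{13}{2}\epsilon y^2+4\epsilon y^5,\qquad U=\frac{\epsilon}{4y} .
\end{equation}
At fixed $U$ the right side tends to zero as $\epsilon\to0$. Besides the ordinary root near $y=1/2$, there is thus a spurious one with $U\to1/2$ and $v\to0$. So the limit $U<1/3$ that Eq.~(\ref{domain}) sets for slow motion cannot be raised beyond $1/2$.

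We next count the solutions. Call a solution {\it admissible} if it lies in $D$ (for the Lagrangian form), or if $U\le\delta$ and $v^2\le\delta$ (for the acceleration form). Here $\delta\le1$ is a uniform positive constant, fixed in the proof below.

\begin{theorem}\label{count}
There are uniform constants $\epsilon_*,\mu_*>0$ such that the following hold for either form, for all masses and for every ordering.

{\rm (a)} For each $\omega$ with $(M\omega)^{2/3}\le\epsilon_*$, there is exactly one admissible solution.

{\rm (b)} For each $a$ with $M/a\le\mu_*$, there is exactly one admissible solution of end-to-end length $a$, among all angular velocities.

A half turn reverses the ordering. In each case there are therefore exactly $N!/2$ admissible solutions for labeled bodies, up to rotation.
\end{theorem}

Since $U,v^2\le C\epsilon$ on the branch $y(\epsilon)$, this branch is admissible for $\epsilon\le\epsilon_*$ once $\epsilon_*$ is small enough. For the Lagrangian form, Theorem~\ref{convex} then gives (a).

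For the acceleration form, take any admissible solution, so that $\epsilon q\le\delta$. Equation~(\ref{PNbound}) gives $h\equiv[n]_y\le C\delta\Lambda$. Equation~(\ref{tidal}) then gives $\Lambda\le C(1+\delta\Lambda)$. For small $\delta$ we conclude that $\Lambda\le C$ and $h\le C\delta$.

Let $\theta$ be the largest of the ratios $r_k/r_k^0$, and let it be attained at $k$. The configurations $y$ and $\theta y^0$ have the same $k$th gap, and no $d_J$ is larger in $y$ than in $\theta y^0$. The bracket in Eq.~(\ref{gap}) decreases with $d_J$. Hence
\begin{equation}
\Delta_kg(y)\le\Delta_kg(\theta y^0)=\theta^{-3}r_k ,
\end{equation}
and so $1-\theta^{-3}\le h$. The smallest ratio is treated in the same way, with the inequalities reversed. For all $k$, therefore,
\begin{equation}
(1+h)^{-1/3}\le r_k/r_k^0\le(1-h)^{-1/3}.
\end{equation}
Moreover, $\bar y=\bar n=-\epsilon\bar F$. By Eq.~(\ref{PNbound}), $|\bar y|\le C\delta Y\le C\delta(|\bar y|+\ell)$, which gives $|\bar y|\le C\delta$. Thus $\|y-y^0\|\le C\delta$. In particular, $\ell\ge1/2$ for small $\delta$, so $q\ge\ell^2/4\ge1/16$ and $\epsilon\le16\delta$. We fix $\delta$ so small that these steps hold, with $C\delta\le\eta$ and $16\delta\le\epsilon_1$. Theorem~\ref{existence} then gives $y=y(\epsilon)$, which proves (a).

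Let us turn to (b). On the branch, $M/a=\epsilon/\ell(\epsilon)$. We reduce $\epsilon_*$, if necessary, so that $1/2\le\ell\le2N$ and $\ell-\epsilon\,d\ell/d\epsilon>0$ for $0\le\epsilon\le\epsilon_*$. Then $M/a$ increases strictly with $\epsilon$ and takes every positive value up to $\epsilon_*/(2N)$.

Conversely, any admissible solution has $v<\sqrt2$ and $\omega a\le2v$. Hence $\epsilon^{3/2}=M\omega\le3M/a$. If
\begin{equation}
\frac Ma\le\mu_*\equiv\min\left\{\frac{\epsilon_*}{2N},\frac{\epsilon_*^{3/2}}{3}\right\},
\end{equation}
then $\epsilon\le\epsilon_*$, and by (a) the solution lies on the branch. This completes the proof of Theorem~\ref{count}.

These results also apply to the restricted problem, in which $N\ge3$ and one body $T$ has zero mass. The Newtonian solution still exists and is unique, because $n_T$ increases from $-\infty$ to $+\infty$ on each of the $N$ intervals bounded by the primaries. The proofs of Theorems~\ref{existence} and \ref{count} never divide by a mass, so only Theorem~\ref{convex} needs a further argument.

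That theorem, applied to the primaries alone, fixes their positions. The values of $y_T$ allowed by Eq.~(\ref{domain}) then form an interval. In Eq.~(\ref{hessian}) we displace only body $T$, divide by $\nu_T$, and let $\nu_T\to0$. This shows that $n_T+\epsilon f_T$ is strictly increasing in $y_T$ on that interval. Hence, for $\epsilon\le\epsilon_*$, a collinear system of $N-1$ primaries has exactly $N$ admissible collinear equilibrium points. For two primaries they are $L_1$, $L_2$ and $L_3$.

We end this section with the angular velocity. Let $\omega_0$ belong to the Newtonian solution with the same masses, ordering and length. Let $a_0$ be the length of the Newtonian solution with the same masses, ordering and angular velocity.

\begin{theorem}\label{kepler}
For positive masses, the solution of Theorem~\ref{count} satisfies
\begin{equation}
\frac{\omega^2}{\omega_0^2}=1-K\frac Ma+O\!\left(\frac{M^2}{a^2}\right),\qquad
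a-a_0=-\frac K3M+O(M\epsilon),
\label{expansion}
\end{equation}
with the same $K$ for both forms of the equation. If $\beta\ge1/2$ and $\gamma\ge-3/4$, then
\begin{equation}
K\ge2\beta+\gamma-\frac14 ,
\label{Kbound}
\end{equation}
and for every $N$ the right side is the infimum of $K$ over the masses. In general relativity $K\ge11/4$, with equality only for two equal masses.
\end{theorem}

The proof is in the Appendix. In general relativity, then, every collinear chain is shorter than the Newtonian one of the same period by at least $11M/12$, up to $O(M\epsilon)$. Because the remainders are uniform, $\omega<\omega_0$ holds for all masses once $M/a$ is below a bound depending only on $N$.

The three-body inequality of Ref.~\cite{YA2} compares $\omega$ with the Newtonian expression evaluated at the same distance ratio. In general, however, the Newtonian solution has a different ratio, and this shift enters the comparison at the 1PN order. Theorem~\ref{kepler} includes the shift.

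\section{Conclusion}

We extended the uniqueness of the post-Newtonian collinear solution from three bodies to any number. For a given angular velocity, the EIH Lagrangian has at most one solution per ordering in the explicit domain (\ref{domain}). For a given end-to-end length with $M/a\le\mu_*$, it has exactly $N!/2$ solutions there. The same count holds for the acceleration form in a smaller weak-field domain. We also found the sharp lower bound $11/4$ on the coefficient of the relativistic correction to Kepler's third law for these systems.

The constants $\epsilon_*$, $\mu_*$ and $\delta$ are independent of the masses, but they depend on $N$, and we have not evaluated them numerically. Their best dependence on $N$ remains open. The length $a$ is a coordinate length in the standard post-Newtonian gauge, as in Ref.~\cite{YA2}. Our theorems concern the 1PN equations and do not address higher orders or radiation reaction.

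\appendix
\section{Calculations on the angular velocity}

Here we prove Theorem~\ref{kepler}. Define $K=-3\,d\ell/d\epsilon$ at $\epsilon=0$. Then $\ell(\epsilon)=\ell^0-K\epsilon/3+O(\epsilon^2)$. Equation~(\ref{expansion}) follows from
\begin{equation}
\frac{\omega^2a^3}{M}=\ell(\epsilon)^3,\qquad \frac{\omega_0^2a^3}{M}=(\ell^0)^3,\qquad
a=\frac{M\ell(\epsilon)}{\epsilon},\qquad a_0=\frac{M\ell^0}{\epsilon} .
\end{equation}
From now on, all quantities are evaluated at $y^0$, and we drop the superscript.

By Eq.~(\ref{equiv}), the derivative of $y(\epsilon)$ at $\epsilon=0$ is $-H^{-1}f$ for both forms. Since $y_I=g_I$, we may replace $y_I^3$ by $y_I^2g_I$ in Eq.~(\ref{f}). This gives
\begin{equation}
f_I=\sum_{J\ne I}\nu_Js_{IJ}S_{IJ},\qquad
S_{IJ}=\frac{\kappa(u_I+u_J)+(y_I^2+y_J^2)/2}{r_{IJ}^2}+\sigma .
\end{equation}
Note that $S_{IJ}$ is symmetric, so the correction acts as a pair force.

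By Eq.~(\ref{H}), $H$ is symmetric and $H\ge1$ for the inner product $\langle\xi,\psi\rangle=\sum_I\nu_I\xi_I\psi_I$. Let
\begin{equation}
\chi=(-1/\nu_1,0,\dots,0,1/\nu_N),\qquad \Gamma=H^{-1}\chi ,
\end{equation}
so that $\langle\chi,\xi\rangle=\xi_N-\xi_1$. The vector $\chi$ is nondecreasing. By Eq.~(\ref{cone}), so is $\Gamma$. Thus the weights $p_{IJ}=\nu_I\nu_J(\Gamma_J-\Gamma_I)$ with $I<J$ are nonnegative, and
\begin{equation}
K=3\langle\chi,H^{-1}f\rangle=3\langle\Gamma,f\rangle=3\sum_{I<J}p_{IJ}S_{IJ}.
\label{K}
\end{equation}

From $Hy=3y$ we have $\langle\Gamma,y\rangle=\ell/3$. Using $g=y$ and $\bar y=0$, we obtain two sum rules,
\begin{equation}
\sum_{I<J}\frac{p_{IJ}}{r_{IJ}^2}=\langle\Gamma,g\rangle=\frac\ell3,\qquad
\sum_{I<J}p_{IJ}r_{IJ}=\langle\Gamma,y\rangle-\bar\Gamma\bar y=\frac\ell3 .
\label{sumrules}
\end{equation}
As $r_{IJ}\le\ell$, the second implies $\sum_{I<J}p_{IJ}\ge1/3$.

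Every mass occurs at least once in $u_I+u_J$, at a distance of at most $\ell$. Hence $u_I+u_J\ge1/\ell$. Also, $(y_I^2+y_J^2)/2\ge r_{IJ}^2/4$. For $\kappa\ge0$ and $\sigma+1/4\ge0$, Eq.~(\ref{K}) therefore gives
\begin{equation}
K\ge\frac{3\kappa}{\ell}\sum_{I<J}\frac{p_{IJ}}{r_{IJ}^2}
+3\Big(\sigma+\frac14\Big)\sum_{I<J}p_{IJ}\ge\kappa+\sigma+\frac14 ,
\end{equation}
which is Eq.~(\ref{Kbound}).

For $N\ge3$, a third mass occurs twice in $u_I+u_J$, so the inequality is strict when $\kappa>0$. For $N=2$, all steps are equalities except the one for $y_1^2+y_2^2$. That one is an equality exactly when $\nu_1=\nu_2$.

It remains to show sharpness for $N\ge3$. Take $\nu_1=\nu_N$ and let the interior masses tend to zero. The differences of $\Gamma$ stay bounded, since $\Gamma$ is nondecreasing and
\[
\Gamma_N-\Gamma_1=\langle\chi,H^{-1}\chi\rangle\le\langle\chi,\chi\rangle=2/\nu_1 .
\]
The quantities $q$ and $\Lambda$ are bounded by Sec.~III. For an interior body $J$, we thus have
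\begin{equation}
\frac{\nu_J}{r_{IJ}}\le\Lambda^{1/3}\nu_J^{2/3}\to0,\qquad
\frac{\nu_J}{r_{IJ}^2}\le\Lambda^{2/3}\nu_J^{1/3}\to0 .
\end{equation}
Only the pair $(1,N)$ survives in Eqs.~(\ref{K}) and (\ref{sumrules}). The equations $y_1=g_1$ and $y_N=g_N$ give $\ell\to1$ and $y_N,-y_1\to1/2$, and then $u_1,u_N\to1/2$. Hence $p_{1N}\to1/3$ and $S_{1N}\to\kappa+\sigma+1/4$. So $K$ tends to the right side of Eq.~(\ref{Kbound}), and the proof is complete.

As a check, consider the masses $\nu_I=(1/7,5/7,1/7)$ used in Ref.~\cite{YA2}, in general relativity. By symmetry the distance ratio does not shift, so the two calculations must agree. Here $y=(-Y,0,Y)$ with $Y^3=3/4$, and $\Gamma=(-7/3,0,7/3)$. We find
\[
p_{12}=p_{23}=\frac5{21},\quad p_{13}=\frac2{21},\quad
S_{12}=S_{23}=\frac{24}7,\quad S_{13}=\frac{191}{84},
\]
and Eq.~(\ref{K}) gives $K=233/42$. At unit distance ratio, the functions $F_N$, $F_M$ and $F_V$ of that paper give
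\[
\frac{F_M}{F_N}+\frac{F_V}{a}=\left(-\frac{157}{21}+\frac{27}{14}\right)\frac Ma=-\frac{233}{42}\,\frac Ma ,
\]
in agreement with our value.

\end{document}
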